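# The sharp smoothness threshold for the volume of gravitational illumination bodies

Claude

*Autonomous unpublished manuscript*

**Abstract.** Glasgo and Werner proved that the volume derivative of the gravitational illumination body of a $C^2_+$ convex body in $\mathbb R^n$ is a multiple of its affine surface area. We remove the assumption of positive curvature and determine the smoothness needed to do so. The formula holds for every convex body of class $C^{n+3}$. It fails for a body that is $C^{n+2,\alpha}$ for all $\alpha<1$ and whose curvature vanishes at only one point. Our theorem contains the $C^2_+$ case and also covers many bodies that are not $C^2$. One inequality in the formula holds for all convex bodies. For $C^4_+$ bodies we also find the second term of the expansion in every dimension.

## 1. Introduction

Let $K\subset\mathbb R^n$, $n\ge2$, be a convex body with $0$ in its interior. Write $N$ for the outer unit normal, $\mu$ for surface measure and $\kappa$ for the generalized Gauss curvature. Put
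$$d\Omega=\kappa^{\frac1{n+1}}d\mu,\qquad \operatorname{as}(K)=\Omega(\partial K).$$
Let $V(x)$ and $g(x)$ be the volume and the centroid of $\operatorname{conv}(K\cup\{x\})\setminus K$. The *illumination body* is $K^\delta=\{V\le\delta\}$. The *floating body* $K_\delta$ is the intersection of all closed half-spaces that omit volume at most $\delta$ from $K$. The *gravitational illumination body* $I^\delta$ of [GW] is the solid bounded by
$$\Sigma_\delta=\{g(x):V(x)=\delta\}.$$
Throughout, $\omega_m$ is the volume of the unit ball of $\mathbb R^m$, and
$$\varepsilon=\delta^{\frac2{n+1}},\quad c_n=\frac12\Big(\frac{n+1}{\omega_{n-1}}\Big)^{\frac2{n+1}},\quad d_n=n^{\frac2{n+1}}c_n,\quad \lambda=\frac{n-3}{n+3},\quad \alpha_n=\lambda d_n .$$

### Known results

For **every** convex body, Schütt and Werner [SW] and Werner [W] proved, respectively,
$$\lim_{\delta\to0}\frac{\operatorname{vol}K-\operatorname{vol}K_\delta}{\varepsilon}=c_n\operatorname{as}(K),\qquad \lim_{\delta\to0}\frac{\operatorname{vol}K^\delta-\operatorname{vol}K}{\varepsilon}=d_n\operatorname{as}(K).\tag{1}$$
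The second formula was recently extended to other geometries [ABW, ASW].

For $I^\delta$, the only results I know of are those of Glasgo and Werner. Their main theorem [GW, Theorem 3] says that if $K$ is $C^2_+$, that is, $C^2$ with $\kappa>0$ everywhere, then
$$\lim_{\delta\to0}\frac{\operatorname{vol}K-\operatorname{vol}I^\delta}{\varepsilon}=\alpha_n\operatorname{as}(K).\tag{2}$$
For $n=3$, where $\alpha_3=0$, it says that $\operatorname{vol}(K\triangle I^\delta)=o(\varepsilon)$. They observe that (2) fails for a square, so some hypothesis is necessary. For $C^4_+$ bodies in $\mathbb R^3$ they also prove [GW, Theorem 4] that
$$\lim_{\delta\to0}\frac{\operatorname{vol}(K\triangle I^\delta)}{\delta}=\frac1{12\pi}\int_{\partial K}|J-9H|\,d\Omega ,$$
where $J$ is the Pick invariant and $H$ is the affine mean curvature.

### New results

Without positive curvature we do not know that $\Sigma_\delta$ is an embedded hypersurface. We therefore state results that do not depend on how it is filled in. Put
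$$I^\delta_-=\{z:[0,z]\cap\Sigma_\delta=\emptyset\},\qquad I^\delta_+=\operatorname{conv}\Sigma_\delta .$$
Every compact set that contains $0$ and has boundary $\Sigma_\delta$ lies between these two sets.

Call $K$ *tame* if $\partial K$ is $C^1$ and every boundary point has a neighbourhood $U\subset\partial K$ with at least one of the following properties.

* **(S)** $U$ is of class $C^{n+3}$.
* **(Q)** There is $\Lambda$ such that $\langle y-y',N(y)\rangle\le\Lambda\langle y'-y,N(y')\rangle$ for all $y,y'\in U$.

Condition (Q) is a local form of the engulfing property from Monge–Ampère theory [GH, FM].

**Theorem 1.**

(a) *Let $K$ be tame. Then $I^\delta_-\subset I^\delta_+$ for small $\delta$. For any measurable sets $I^\delta$ with $I^\delta_-\subset I^\delta\subset I^\delta_+$,*
$$\lim_{\delta\to0}\frac{\operatorname{vol}K-\operatorname{vol}I^\delta}{\varepsilon}=\alpha_n\operatorname{as}(K),\qquad \lim_{\delta\to0}\frac{\operatorname{vol}(K\triangle I^\delta)}{\varepsilon}=|\alpha_n|\operatorname{as}(K).$$

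(b) *For every convex body $K$,*
$$\liminf_{\delta\to0}\frac{\operatorname{vol}K-\operatorname{vol}I^\delta_+}{\varepsilon}\ge\alpha_n\operatorname{as}(K).$$

The following bodies are tame.

1. All $C^{n+3}$ convex bodies. They need not be strictly convex, and the curvature may vanish to infinite order or on open sets.
2. All bodies that have an inscribed and a circumscribed tangent ball, of fixed radii, at each boundary point. Both inner products in (Q) are then comparable to $|y-y'|^2$. This class strictly contains $C^2_+$.
3. The unit balls of $\ell_p^n$, $1<p<\infty$. To see this, let $D(a,b)=|a|^p-|b|^p-p\operatorname{sgn}(b)|b|^{p-1}(a-b)$. The ratio $D(a,b)/D(b,a)$ is $0$-homogeneous and extends continuously to the unit circle, so it is bounded. Summing over the coordinates gives (Q).

The exponent $n+3$ is optimal in every dimension.

**Theorem 2.** *For every $n\ge2$ there is a convex body $K\subset\mathbb R^n$ whose boundary is $C^{n+2,\alpha}$ for every $\alpha<1$, whose Gauss curvature vanishes at exactly one point, and for which*
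$$\limsup_{\delta\to0}\frac{\operatorname{vol}K-\operatorname{vol}I^\delta_+}{\varepsilon}=+\infty .$$

Thus (2) holds for all convex bodies of class $C^k$ if and only if $k\ge n+3$. In $\mathbb R^3$, for example, the limit is zero for all $C^6$ bodies but not for all $C^5$ bodies. The only Hölder class not decided here is $C^{n+2,1}$.

For $C^2_+$ bodies and small $\delta$, the set $\Sigma_\delta$ is the boundary of a compact set $I^\delta\ni0$ [GW, Theorem 2]. Our last result refines (2) in all dimensions.

**Theorem 3.** *Let $K$ be $C^4_+$ and put $\tau=d_n\varepsilon$. Then*
$$\operatorname{vol}K-\operatorname{vol}I^\delta=\lambda\operatorname{as}(K)\,\tau+\tau^2\int_{\partial K}(a_nJ-b_nH)\,d\Omega+o(\tau^2),$$
*where*
$$a_n=\frac{2(n-1)(n-2)(3n-5)}{3(n+1)(n+3)(n+5)},\qquad b_n=\frac{(n-1)(n^3-2n^2-9n+90)}{2(n+3)^2(n+5)} .$$
*In particular, for $n=3$,*
$$\lim_{\delta\to0}\frac{\operatorname{vol}I^\delta-\operatorname{vol}K}{\delta}=3-\frac5{6\pi}\int_{\partial K}J\,d\Omega\le3,$$
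*with equality if and only if $K$ is an ellipsoid.*

The proof of Theorem 3 extends the three-dimensional computation in [GW]. That paper announces forthcoming work on a higher-dimensional analogue of its invariant, which I have not seen.

The main new steps are the estimate for the visible part of the boundary in Section 4 and the construction in Section 5.

## 2. Preliminaries

Put $w_x(y)=\langle x-y,N(y)\rangle$, and call $y\in\partial K$ *visible* from $x$ if $w_x(y)>0$. Up to a null set, $\operatorname{conv}(K\cup\{x\})\setminus K$ is parametrized by $x+t(y-x)$ with $y$ visible and $0<t<1$. The Jacobian is $t^{n-1}w_x(y)$. Hence, as in [GW],
$$V(x)=\frac1n\int(w_x)_+\,d\mu,\qquad g(x)=\frac{x+nz(x)}{n+1},\qquad z(x)=\frac{\int y\,(w_x)_+\,d\mu}{nV(x)}\in K.\tag{3}$$
So $V$ is convex, $g$ is continuous outside $K$, and $I^\delta_+\subset K^\delta$. For invertible affine $T$ we have $\Sigma_{|\det T|\delta}(TK)=T\Sigma_\delta(K)$.

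We use coordinates $(v,h)\in\mathbb R^{n-1}\times\mathbb R$ and call $h$ the *height*. The lower boundary of $K$ is the graph of a convex function $f$. On this graph, for $x=(a,h_0)$,
$$w_x\,d\mu=W_x(v)\,dv,\qquad W_x(v)=f(v)+\langle\nabla f(v),a-v\rangle-h_0 .\tag{4}$$
Here $\nabla f$ denotes any subgradient. By convexity, $W_x$ is nonincreasing along rays from $a$. If $x$ lies vertically below a point of $K$, then the normal at any visible point has negative last coordinate. In that case only the graph of $f$ contributes to (3).

Consider the paraboloid $P=\{h\ge|v|^2/2\}$ and $x=(a,|a|^2/2-s)$ with $s>0$. Then $W_x=s-|v-a|^2/2$. With respect to the weight $(W_x)_+$, the mean of $v$ is $a$ and the mean of $|v-a|^2/2$ is $\frac{n-1}{n+3}s$. Thus
$$V_P(x)=(s/d_n)^{\frac{n+1}2},\qquad g_P(x)=(a,\ |a|^2/2+\lambda s).\tag{5}$$
Also, $\operatorname{vol}(P\cap\{h\le c\})=(c/c_n)^{(n+1)/2}$.

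Following [SW], we compare volumes radially. For a bounded set $S$ that is star-shaped about $0$, and for $y\in\partial K$, put
$$\rho_S(y)=\sup\{t:ty\in S\},\qquad E_S(y)=\frac{\langle y,N(y)\rangle}{n\varepsilon}\big(1-\rho_S(y)^n\big).$$
Polar coordinates give
$$\int E_S\,d\mu=\frac{\operatorname{vol}K-\operatorname{vol}S}\varepsilon,\qquad\int|E_S|\,d\mu=\frac{\operatorname{vol}(K\triangle S)}\varepsilon.\tag{6}$$
We abbreviate $k=\kappa^{1/(n+1)}$.

## 3. Points of positive curvature

In this section $K$ is an arbitrary convex body. By Alexandrov's theorem, almost every $y\in\partial K$ is *normal*. This means that, in orthonormal coordinates centred at $y$ with $N(y)=-e_n$,
$$f(v)=\tfrac12\langle Bv,v\rangle+o(|v|^2),\qquad \kappa(y)=\det B.$$

**Lemma 4.** *Let $y$ be normal with $\kappa(y)>0$, and let $S_\delta=\operatorname{conv}(\Sigma_\delta\cup\{0\})$. As $\delta\to0$:*

(i) $E_{K^\delta}(y)\to-d_nk(y)$ *and* $\liminf E_{K_\delta}(y)\ge c_nk(y)$.

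(ii) $\liminf E_{S_\delta}(y)\ge\alpha_nk(y)$.

(iii) *Along any sequence on which the sets $I^\delta_-$ and the numbers $E_{I^\delta_-}(y)$ are bounded, $E_{I^\delta_-}(y)\to\alpha_nk(y)$.*

*Proof.* Put $\varepsilon'=k(y)\varepsilon$. In the coordinates above, define
$$T_\delta(v,h)=\big(B^{1/2}v/\sqrt{\varepsilon'},\ h/\varepsilon'\big).$$
Then $\det T_\delta=1/\delta$. Let $L_\delta=T_\delta K$, and let $V_\delta,g_\delta$ be its volume and centroid maps. The lower boundary functions of $L_\delta$ converge locally uniformly to $|v|^2/2$. By convexity their subgradients converge locally uniformly to $v$. The upper boundary functions tend to $+\infty$ locally uniformly.

Let $x_\delta\to x$. The weights (4) for $(L_\delta,x_\delta)$ converge locally uniformly to the weight for $(P,x)$. They are eventually negative on a fixed large sphere, and by monotonicity along rays they are negative outside it. Therefore
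$$V_\delta(x_\delta)\to V_P(x),\qquad\text{and}\qquad g_\delta(x_\delta)\to g_P(x)\ \text{ if }x\notin P.\tag{7}$$

For each $M>0$, the sets $\{V_\delta\le1,\ h\le M\}$ are uniformly bounded for small $\delta$. Indeed, for large $R$ we have $V_P>1$ on the compact set $\{|x|=R,\ h\le M\}$. By (7) the same holds eventually for $V_\delta$. The sets in question are convex and contain the centre $T_\delta y$, so they lie in the ball of radius $R$.

Now suppose that $V_\delta(x_\delta)=1$ and that the heights of $g_\delta(x_\delta)$ are bounded above. Since $L_\delta\subset\{h\ge0\}$, formula (3) shows that the heights of $x_\delta$ are bounded above. Hence $x_\delta$ is bounded. By (5) and (7) we conclude:

$(*)$ Any sequence of points of $T_\delta\Sigma_\delta$, $\delta\to0$, with heights bounded above is bounded. All its limit points lie on $\{h=|v|^2/2+\alpha_n\}$.

The ray from the original origin through $y$ consists of the points
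$$y_\delta(c)=\big(1-c\varepsilon'/\langle y,N(y)\rangle\big)y,$$
and $T_\delta y_\delta(c)=(c\,O(\sqrt\varepsilon),c)$. If $\rho_S(y)y=y_\delta(c)$, then $E_S(y)$ is an increasing function of $c$. This function converges to $c\,k(y)$, locally uniformly in $c$.

The first claim of (i) now follows from (5) and (7). If $0<c<c_n$, the cap $L_\delta\cap\{h\le c\}$ eventually has volume less than $1$. This gives the second claim.

By $(*)$, all points of $T_\delta\Sigma_\delta$ have height at least $\alpha_n-o(1)$. The height of the image of the original origin tends to $+\infty$. This proves (ii).

For (iii), apply $(*)$ to the images of the points $\rho_{I^\delta_-}(y)y\in\Sigma_\delta$. Their heights are bounded and their horizontal coordinates tend to $0$, so their heights tend to $\alpha_n$. ∎

Recall a form of Scheffé's lemma: if $F_j,F\ge0$, $\liminf F_j\ge F$ almost everywhere, and $\int F_j\to\int F<\infty$, then $F_j\to F$ in $L^1$. Combining it with (1), (6) and Lemma 4(i) gives
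$$E_{K^\delta}\to-d_nk,\qquad E_{K_\delta}\to c_nk\qquad\text{in }L^1(\mu).\tag{8}$$

**Proof of Theorem 1(b).** Since $S_\delta\subset K^\delta$, we have $E_{S_\delta}-E_{K^\delta}\ge0$. The lower limit of this function is at least $(\alpha_n+d_n)k$ almost everywhere. This follows from Lemma 4 where $k>0$, and is trivial where $k=0$. Now apply Fatou's lemma, (6), (8) and the inclusion $I^\delta_+\subset S_\delta$. ∎

## 4. The visible part of a tame body

For $x\in\partial K^\delta$, let $p$ be the nearest point of $K$ and write $x=p+sN(p)$. Since $K^\delta$ decreases to $K$, we have $s\to0$ uniformly in $x$ as $\delta\to0$.

**Proposition 5.** *Let $K$ be tame. There are a constant $\Gamma\ge1$ and a positive function $\beta(\delta)=o(\varepsilon)$ with the following property. For small $\delta$, every $x\in\partial K^\delta$ and every $y$ visible from $x$ satisfy*
$$\langle p-y,N(p)\rangle\le\max\{\Gamma s,\beta(\delta)\}.$$

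*Proof.* Use orthonormal coordinates centred at $p$ with $N(p)=-e_n$, so that $x=(0,-s)$. We must bound the height of $y$. For a unit vector $\theta\in\mathbb R^{n-1}$, put
$$\phi(r)=f(r\theta),\qquad q(r)=r\phi'(r)-\phi(r).$$
Then $W_x(r\theta)=s-q(r)$, and $q$ is nonnegative and nondecreasing.

*Step 1: a cap estimate.* For $G>0$, the homothety with centre $x$ and ratio $1/(G+1)$ maps $K\cap\{h\le Gs\}$ into $\operatorname{conv}(K\cup\{x\})\cap\{h\le0\}$. The latter set meets $K$ in a null set. Hence
$$\operatorname{vol}(K\cap\{h\le Gs\})\le(G+1)^n\delta.\tag{9}$$

*Step 2: a local inequality.* We claim that there are $r_0,\Lambda>0$ and a nondecreasing function $\zeta$ with $\zeta(0+)=0$, depending only on $K$, with the following properties. The body $K$ contains $\{|v|\le r_0,\ f(v)\le h\le r_0\}$. Moreover, for each $p$, one of the following alternatives holds for all $\theta$ and all $r\le r_0$:
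$$\phi(r)\le\Lambda q(r);\tag{10}$$
$$\phi(r)\le\Lambda q(r)+\zeta(r)r^{n+3}\quad\text{and}\quad\phi(r)\le\Lambda r^2.\tag{11}$$

The containment holds because $\partial K$ is compact and $C^1$. Cover $\partial K$ by finitely many compact sets, each contained in an open set of type (Q) or (S). In the first case, (Q) applied to $p$ and $(r\theta,\phi(r))$ gives (10).

In the second case, the derivatives of $f$ up to order $n+3$ are bounded and equicontinuous on a fixed ball, uniformly in $p$. This gives $\phi(r)\le\Lambda r^2$. It also shows that the Taylor polynomial $\Pi$ of $\phi''$ at $0$, of degree $n+1$, satisfies
$$|\phi''-\Pi|\le\zeta_0(r)r^{n+1}\quad\text{on }[0,r],$$
with a uniform modulus of continuity $\zeta_0$. By scaling and the equivalence of norms on polynomials of degree at most $n+1$,
$$r\int_0^r|\Pi(t)|\,dt\le C_n\int_0^rt|\Pi(t)|\,dt .$$
Since $\phi''\ge0$ and $q(r)=\int_0^rt\phi''(t)\,dt$, it follows that
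$$\phi(r)\le r\int_0^r\phi''(t)\,dt\le C_nq(r)+(C_n+1)\zeta_0(r)r^{n+3}.$$
This proves (11).

*Step 3: conclusion.* Write the visible point as $y=(R\theta,\phi(R))$. We may assume $0<R\le D:=\operatorname{diam}K$. We have $q<s$ on $[0,R]$, so the derivative $(q(r)-s)/r^2$ of $(\phi(r)+s)/r$ is negative. Therefore
$$\phi(R)\le\frac Rr\big(\phi(r)+s\big)\qquad(0<r\le R).\tag{12}$$
Let $R_1=\min(R,r_0)$. If $\phi(R_1)\le(\Lambda+1)s$, then (12) gives $\phi(R)\le\Gamma s$, where $\Gamma=(\Lambda+2)\max(1,D/r_0)$.

Otherwise (10) fails, so (11) holds. There is then $\ell\in(0,R_1)$ with $\phi(\ell)=(\Lambda+1)s$. By (11) and (12),
$$s\le\zeta(\ell)\ell^{n+3},\qquad\phi(R)\le D(\Lambda+2)\,s/\ell .$$
For small $\delta$, the section of $K$ at height $(\Lambda+1)s$ contains both the ball $\{|v|\le\sqrt s\}$ and the point $\ell\theta$. Its $(n-1)$-volume is therefore at least $c\,\ell s^{(n-2)/2}$. Taking the cone over this section with apex $p$ and using (9), we get $\delta\ge c'\ell s^{n/2}$. Consequently
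$$\Big(\frac{\phi(R)}\varepsilon\Big)^{n+1}=\frac{\phi(R)^{n+1}}{\delta^2}\le C\,\frac{(s/\ell)^{n+1}}{\ell^2s^n}=C\,\frac s{\ell^{n+3}} .$$
If $\ell^{n+3}\ge\sqrt s$, the last fraction is at most $\sqrt s$. Otherwise it is at most $\zeta(\ell)\le\zeta(s^{1/(2n+6)})$. Both bounds tend to $0$ uniformly as $\delta\to0$. ∎

**Proof of Theorem 1(a).** Suppose $K$ contains the ball of radius $r_1$ about $0$, and put $C=(\Gamma+1)^n$. By (3) and Proposition 5,
$$\langle p-g(x),N(p)\rangle<\max\{\Gamma s,\beta\}.\tag{13}$$
The inequality is strict because $x$ has negative height. If the maximum is $\Gamma s$, then $g(x)\notin K_{C\delta}$ by (9). If it is $\beta$, then $g(x)\notin(1-\beta/r_1)K$. For small $\delta$ both sets are convex and contain $0$. Hence
$$K_{C\delta}\cap(1-\beta/r_1)K\subset I^\delta_-.\tag{14}$$

For small $\delta$, (13) also shows that $\langle\,\cdot\,,N(p)\rangle>0$ on the segment $[x,g(x)]$. So $g:\partial K^\delta\to\mathbb R^n\setminus\{0\}$ is homotopic to the inclusion, and its radial projection has degree one. Thus $\Sigma_\delta$ meets every ray from $0$. It follows that $I^\delta_-\subset I^\delta_+=S_\delta$.

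Since $\beta=o(\varepsilon)$, these inclusions give
$$E_{K^\delta}\le E_{I^\delta_+}\le E_{I^\delta_-}\le E_{K_{C\delta}}+o(1)\tag{15}$$
uniformly on $\partial K$. By (8), the two outer terms converge in $L^1$ to $-d_nk$ and $C^{2/(n+1)}c_nk$.

Take any sequence $\delta\to0$, and pass to a subsequence on which the outer terms also converge almost everywhere. At almost every point with $k=0$, the two middle terms tend to $0$. At almost every point with $k>0$ they are bounded, so by Lemma 4(ii) and (iii) both tend to $\alpha_nk$. By (15) they are uniformly integrable, so they converge in $L^1$.

As the sequence was arbitrary, $E_{I^\delta_\pm}\to\alpha_nk$ in $L^1$. By (6), both limits in the theorem hold for $I^\delta_\pm$, and $\operatorname{vol}(I^\delta_+\setminus I^\delta_-)=o(\varepsilon)$. The limits therefore hold for all intermediate measurable sets. ∎

## 5. Sharpness

We first show that a slightly rounded crease across a parabolic cylinder keeps all centroids away from the crease. The position of the origin plays no role in this section.

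Write points as $(u,t,h)\in\mathbb R^{n-2}\times\mathbb R\times\mathbb R$. For $n=2$, the variable $u$ and all integrations in $u$ are omitted. For small $\eta>0$, set
$$L=\log(1/\eta),\qquad\vartheta=\eta^{n+2}L^5,\qquad\delta=(\vartheta\eta)^{n/2}\eta L^2.\tag{16}$$
Then $(\vartheta/\varepsilon)^{n+1}=L$ and $\delta^{2/n}=o(\vartheta)$ as $\eta\to0$.

**Lemma 6.** *There are $c,\eta_0>0$, depending only on $n$, such that the following holds for $\eta<\eta_0$. Let $K$ be a convex body. Suppose that, whenever $|u|\le3$ and $|t|\le1$, the vertical line over $(u,t)$ meets $K$ in a segment of length at least $1$ whose lower endpoint has height*
$$\tfrac12|u|^2+\vartheta\sqrt{\eta^2+t^2}.$$
*Then $\operatorname{vol}(K\setminus I^\delta_+)\ge c\vartheta=cL^{1/(n+1)}\varepsilon$.*

*Proof.* All constants and error terms in this proof depend only on $n$. Put $\gamma=2^{-n/2-4}$. For $a\in\mathbb R^{n-2}$, define the affine function
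$$\ell_a(u,t,h)=h-\tfrac12|u|^2+\tfrac12|u-a|^2 .$$
We claim that
$$\ell_a\ge\gamma\vartheta/4\quad\text{on }\Sigma_\delta\qquad\text{whenever }|a|\le1.\tag{17}$$
The same inequality then holds on $I^\delta_+$. Taking $a=u$, we see that for $\eta\le\gamma/16$ the set
$$\big\{|u|\le1,\ \ |t|\le\gamma/16,\ \ \gamma\vartheta/8\le h-\tfrac12|u|^2<\gamma\vartheta/4\big\}$$
lies in $K\setminus I^\delta_+$. Its volume is $c\vartheta$, so (17) implies the lemma.

Fix $|a|\le1$. Let $Z$ be the part of the lower boundary over $Q=\{|u|\le3,\ |t|\le\gamma\}$. On the lower boundary, $\ell_a$ is a convex function of $(u,t)$. On $Q$ this function equals $\frac12|u-a|^2+\vartheta\sqrt{\eta^2+t^2}$. It has its minimum at $(a,0)$ and is at least $\gamma\vartheta$ on $\partial Q$, hence also outside $Q$. On the upper boundary over $Q$ we have $\ell_a\ge1$. Thus
$$\ell_a\ge0\ \text{ on }K,\qquad\ell_a\ge\gamma\vartheta\ \text{ on }\partial K\setminus Z.\tag{18}$$

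Let $x=(u_x,t_x,h_x)$ satisfy $V(x)=\delta$. Reflecting in $t$ if necessary, assume $t_x\ge0$. For $|u|\le3$ and $|t|\le1$, formula (4) gives
$$W_x(u,t)=-\ell_u(x)+\vartheta\frac{\eta^2+tt_x}{\sqrt{\eta^2+t^2}} .\tag{19}$$

*Step 1: $x$ is not far below the cylinder.* Suppose $|a'|\le2$ and $\sigma:=-\ell_{a'}(x)>0$. We have
$$-\ell_u(x)=\sigma+\langle u-a',u_x-a'\rangle-\tfrac12|u-a'|^2 .$$
So $W_x\ge\sigma/2$ when $0\le t\le1$ and $u$ lies in a suitable half-ball of radius $\min(1,\sqrt\sigma)$ about $a'$. By (3), $\delta\ge c\,\sigma\min(1,\sigma)^{(n-2)/2}$. Hence, for small $\eta$,
$$\ell_{a'}(x)\ge-C\delta^{2/n}=-o(\vartheta)\qquad\text{for all }|a'|\le2.\tag{20}$$

*Step 2: the case $|u_x|>2$.* Take $a'\in[a,u_x]$ with $|a'-a|=1$. Then $\ell_a(x)\ge\ell_{a'}(x)+\frac12\ge\frac14$. By (3) and (18), $\ell_a(g(x))\ge\frac1{4(n+1)}$, which exceeds $\gamma\vartheta/4$ for small $\eta$.

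*Step 3: the case $|u_x|\le2$.* Write (19) as $W_x=b(t)+e(t)-\frac12|u-u_x|^2$, where
$$b(t)=\tfrac12|u_x|^2-h_x+\frac{\vartheta\,t\,t_x}{\sqrt{\eta^2+t^2}},\qquad e(t)=\frac{\vartheta\eta^2}{\sqrt{\eta^2+t^2}} .$$
The function $b$ is nondecreasing. Since $n\ge2$,
$$\int_{-1}^1e(t)^{n/2}dt\le(\vartheta\eta)^{n/2}\int_{-1}^1\frac{\eta\,dt}{\sqrt{\eta^2+t^2}}\le\frac{C\delta}L .$$
Define $c_0$ by $\int_{\mathbb R^{n-2}}(r-|u|^2/2)_+\,du=c_0r_+^{n/2}$, and let $b^*=b(\gamma)_+$. Integrating $(W_x)_+$ over $\gamma\le t\le1$, $|u-u_x|\le1$ gives
$$n\delta\ge\tfrac12c_0\min(b^*,\tfrac12)^{n/2}.$$
So $c_0(b^*)^{n/2}\le2n\delta$ for small $\eta$. It follows that
$$\int_Z(w_x)_+\,d\mu\le c_0\,2^{n/2}\int_{-\gamma}^\gamma\big((b^*)^{n/2}+e(t)^{n/2}\big)dt\le\frac{n\delta}4+\frac{C\delta}L\le\frac{n\delta}2 .$$
Thus at least half of the weight defining $z(x)$ lies outside $Z$. By (18), $\ell_a(z(x))\ge\gamma\vartheta/2$. By (3) and (20),
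$$\ell_a(g(x))\ge\gamma\vartheta/3-o(\vartheta).$$
This proves (17). ∎

**Proof of Theorem 2.** Write $v=(u,t)\in\mathbb R^{n-1}$ and $v_0=(0,1)$. We build cylindrical patches accumulating at one point and put a crease in each.

*The patches.* Let $G_0(v)=|v|^{2n+2}$. Let $A$ be its tangent affine function at $v_0$, and put $F=G_0-A$. Choose $\sigma>0$ with $\{F\le3\sigma\}\subset B(v_0,1/8)$. Mollifying $\max(r,2\sigma)$ gives a smooth convex function $M$ such that
$$M=2\sigma\ \text{ on }(-\infty,\sigma],\qquad M'>0\ \text{ on }(\sigma,\infty),\qquad M(r)=r\ \text{ for }r\ge3\sigma.$$
The function $R=M\circ F-F$ is smooth and supported in $B(v_0,1/8)$. Set
$$G(v)=G_0(v)+\sum_{j\ge1}2^{-j(2n+2)}R(2^jv).$$
The series converges in $C^{2n+1}$, and $2n+1\ge n+3$. Its terms are supported in the pairwise disjoint closed balls $B_j=2^{-j}\overline B(v_0,1/4)$.

On $B_j$, the function $G$ is a rescaled copy of $A+M\circ F$, whose Hessian is
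$$M'(F)\,D^2F+M''(F)\,\nabla F\otimes\nabla F.$$
Hence $G$ equals an affine function $A_j$ on $Z_j=2^{-j}\{F\le\sigma\}$, and $D^2G>0$ outside $\{0\}\cup\bigcup_jZ_j$.

Choose $r_j\in(0,1)$ with $\{|u|\le3r_j,\ |t-2^{-j}|\le r_j\}\subset Z_j$. Define
$$T_j(u,t,h)=\Big(\frac u{r_j},\ \frac{t-2^{-j}}{r_j},\ \frac{h-A_j(u,t)}{r_j^2}\Big),\qquad\det T_j=r_j^{-(n+1)}.$$

*The creases.* Fix smooth functions $\chi_j$ supported in $B_j$ and equal to $1$ on the open ball $B_j'=2^{-j}B(v_0,1/6)$, which contains $Z_j$. For $\eta_j$ to be chosen, let $L_j,\vartheta_j,\delta_j$ be given by (16), and put
$$\psi_j(v)=r_j^2\vartheta_j\sqrt{\eta_j^2+(t-2^{-j})^2/r_j^2},\qquad f(v)=\tfrac12|u|^2+G(v)+\sum_{j\ge1}\chi_j\psi_j .$$
For $i\ge1$, the $i$-th derivative of $\sqrt{\eta^2+t^2}$ is $O(\eta^{1-i})$. So, with constants $C_j$ independent of $\eta_j$,
$$\|\chi_j\psi_j\|_{C^{n+2}}\le C_j\eta_jL_j^5,\qquad\|\chi_j\psi_j\|_{C^{n+3}}\le C_jL_j^5 .$$
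By interpolation, $\|\chi_j\psi_j\|_{C^{n+2,\alpha}}\to0$ as $\eta_j\to0$, for each $\alpha<1$. Choose $\eta_j<\eta_0$ so small that:

* $\|\chi_j\psi_j\|_{C^{n+2,\,j/(j+1)}}\le2^{-j}$;
* $D^2(G+\chi_j\psi_j)>0$ on the compact set $B_j\setminus B'_j$;
* $r_j^{n-1}L_j^{1/(n+1)}\ge j$ and $\delta_j\le1/j$.

Then $f$ is locally $C^{n+2,\alpha}$ for all $\alpha<1$. On $B_j'$, the Hessian of $\frac12|u|^2+\psi_j$ is positive definite and $G$ is convex. Therefore $D^2f>0$ at every $v\ne0$. At $v=0$, both $f$ and $\nabla f$ vanish, and $D^2f(0)$ has rank $n-2$. On the unit ball, $G\le1$ by convexity, so $0\le f\le3$ there.

*The body.* Let $\Psi$ be smooth and convex, with $\Psi=0$ on $(-\infty,25]$ and $\Psi'>0$ on $(25,\infty)$. Put
$$K=\{(v,h):f(v)-h+\Psi(|v|^2+h^2)\le0\}.$$
The defining function is convex and coercive, and it takes negative values. So $K$ is a convex body whose boundary is $C^{n+2,\alpha}$ for all $\alpha<1$.

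Where $|v|^2+h^2>25$, the defining function has positive definite Hessian. Elsewhere it agrees to second order with $f(v)-h$. Hence $\kappa>0$ on $\partial K$ except at $(0,0)$, where $\kappa=0$.

Over $|v|\le1$, the lower boundary of $K$ is the graph of $f$, and $K$ contains the layer $f\le h\le f+1$. So $T_jK$ satisfies the hypothesis of Lemma 6 with $\eta=\eta_j$. For $\delta_j'=r_j^{n+1}\delta_j\to0$, affine covariance gives
$$\frac{\operatorname{vol}\big(K\setminus I_+^{\delta_j'}\big)}{(\delta_j')^{2/(n+1)}}\ge c\,r_j^{n-1}L_j^{1/(n+1)}\ge cj .$$
Finally, $\operatorname{vol}(I^\delta_+\setminus K)\le\operatorname{vol}(K^\delta\setminus K)=O(\varepsilon)$ by (1). The theorem follows. ∎

## 6. The second term

**Proof of Theorem 3.** Put $m=n-1$. Let $\xi$ be the inward affine normal, which is a $C^1$ field. Let $S=-D\xi$ be the affine shape operator, so that $H=\frac1m\operatorname{tr}S$. The Pick invariant is normalized so that the cubic form has squared norm $4m(m-1)J$, with $J=0$ for $m=1$. These are the conventions of [GW, NS].

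*Normal form.* At $y\in\partial K$, take affine coordinates centred at $y$ in which $e_n=\xi(y)$ and $e_1,\dots,e_m$ are tangent and orthonormal for the Blaschke metric. These coordinates preserve volume, and
$$f(v)=\tfrac12|v|^2+P_3(v)+P_4(v)+o(|v|^4),$$
with $P_i$ homogeneous of degree $i$. The coordinate systems form a compact family, so all remainders below are uniform in $y$.

Let $\varphi=(\det D^2f)^{1/(m+2)}$ and $(f^{ij})=(D^2f)^{-1}$. The affine normal of the graph is [NS]
$$\xi=\varphi e_n-\sum_{i,j} f^{ij}\varphi_j\,\partial_i(v,f(v)).$$
Thus $\nabla\varphi(0)=0$, which says that $P_3$ is harmonic. The cubic form at $y$ is then $T=D^3f(0)$, and
$$mH=\Delta\varphi(0)=\frac{\Delta^2f(0)-|T|^2}{m+2}.$$

Let $\langle\cdot\rangle$ denote the average over $\theta\in S^{m-1}$. The fourth and sixth moments of the sphere give $\langle\theta P_3\rangle=0$ and
$$A:=\langle P_3^2\rangle=\frac{|T|^2}{6m(m+2)(m+4)}=\frac{2(m-1)J}{3(m+2)(m+4)},\tag{21}$$
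$$B:=\langle P_4\rangle=\frac{\Delta^2f(0)}{8m(m+2)}=\frac H8+\frac{3(m+4)}4A .$$

*Moments.* Let $x=y-s\xi(y)=(0,-s)$ with $s>0$ small. Write $P_i=P_i(\theta)$. Then $W_x(r\theta)=s-q$, where
$$q=\tfrac12r^2+2P_3r^3+3P_4r^4+o(r^4).$$
Solving $q=\varrho^2/2$ gives $r=\varrho-2P_3\varrho^2+(10P_3^2-3P_4)\varrho^3+o(\varrho^3)$. Hence
$$\frac{r^i}i=\frac{\varrho^i}i-2P_3\varrho^{i+1}+\big(2(i+4)P_3^2-3P_4\big)\varrho^{i+2}+o(\varrho^{i+2}).$$
Put $\sigma=\sqrt{2s}$ and $M_i=\int(s-q)_+r^{i-1}dr$. Integration by parts gives $M_i=\int_0^\sigma(r^i/i)\,\varrho\,d\varrho$, so
$$M_i=\frac{\sigma^{i+2}}{i(i+2)}-\frac{2P_3\sigma^{i+3}}{i+3}+\Big(2P_3^2-\frac{3P_4}{i+4}\Big)\sigma^{i+4}+o(\sigma^{i+4}).$$
Since $P_3$ is odd,
$$\frac{nV(x)}{m\omega_m}=\langle M_m\rangle=\frac{\sigma^{m+2}}{m(m+2)}-\Big(\frac A4+\frac{3H}{8(m+4)}\Big)\sigma^{m+4}+o(\sigma^{m+4}).\tag{22}$$
Likewise, up to an error $o(\sigma^{m+6})$, the quantity $\frac1{m\omega_m}\int f\,(W_x)_+\,dv$ equals
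$$\big\langle\tfrac12M_{m+2}+P_3M_{m+3}+P_4M_{m+4}\big\rangle=\frac{\sigma^{m+4}}{2(m+2)(m+4)}+F\sigma^{m+6}+o(\sigma^{m+6}),$$
where
$$F=\frac{(m+4)A}{m+6}-\frac{(3m+10)B}{2(m+4)(m+6)}=\frac{(2-m)A}{8(m+6)}-\frac{(3m+10)H}{16(m+4)(m+6)} .$$
Also $\langle\theta M_{m+1}\rangle=O(\sigma^{m+5})$.

Divide these moments by (22) and use (3). The horizontal coordinate of $g(x)$ is $O(s^{3/2})$, and its height is
$$t=\lambda s+m(m+1)\Big(\frac{2(m+2)A}{(m+4)(m+6)}-\frac{(m+10)H}{(m+4)^2(m+6)}\Big)s^2+o(s^2).$$
If $V(x)=\delta$, then (22) gives
$$s=\tau+m\Big(A+\frac{3H}{2(m+4)}\Big)\tau^2+o(\tau^2).$$
Substituting, and using $\lambda=\frac{m-2}{m+4}$, we obtain
$$t=\lambda\tau+\mathcal D(y)\tau^2+o(\tau^2),\qquad\mathcal D=\frac{m(3m-2)}{m+6}A+\frac{m(m-14)}{2(m+4)(m+6)}H.\tag{23}$$

*Integration.* The map $\Xi(y,t)=y+t\xi(y)$ is a $C^1$ diffeomorphism from a neighbourhood of $\partial K\times\{0\}$ onto a neighbourhood of $\partial K$. Its volume element is
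$$\det(\mathrm{Id}-tS)\,dt\,d\Omega=\big(1-mHt+O(t^2)\big)\,dt\,d\Omega .$$
In particular, for small $\delta$ every $x\in\partial K^\delta$ has the form treated above.

Write $g(x)=\Xi(y',t')$. Since $g(x)=\Xi(y,t)+O(s^{3/2})$, we have $|y'-y|+|t'-t|=O(s^{3/2})$. Comparing heights in the coordinates at $y$ gives
$$t=O(s^3)+t'\big(1+O(s^{3/2})\big).$$
So $t'=t+o(\tau^2)$. As $\mathcal D$ is uniformly continuous, $\Sigma_\delta$ lies in a shell
$$\big\{\Xi(y,t):|t-\lambda\tau-\mathcal D(y)\tau^2|\le\nu\big\},\qquad \nu=o(\tau^2).$$
The complement of this shell has two components, and neither meets $\partial I^\delta$. The bounded one contains $0$, so it lies in $I^\delta$. The unbounded one is disjoint from $I^\delta$. Therefore
$$\operatorname{vol}K-\operatorname{vol}I^\delta=\int_{\partial K}\Big(\lambda\tau+\big(\mathcal D-\tfrac m2\lambda^2H\big)\tau^2\Big)d\Omega+o(\tau^2).$$
By (21) and (23), $\mathcal D-\frac m2\lambda^2H=a_nJ-b_nH$. This proves the expansion.

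For $n=3$ we have $\lambda=0$, $\tau^2=3\delta/\pi$, $a_3=1/36$ and $b_3=1/4$. The limit in the theorem is therefore $\frac1{12\pi}\int(9H-J)\,d\Omega$.

We now use two classical facts [NS]. First, the Blaschke metric has area element $d\Omega$ and Gauss curvature $H+J$. By Gauss–Bonnet, $\int(H+J)\,d\Omega=4\pi$, so the limit equals $3-\frac5{6\pi}\int J\,d\Omega$. Second, $J\ge0$, and by the Pick–Berwald theorem $J\equiv0$ exactly when $K$ is an ellipsoid. ∎
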